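\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\sump}{\sideset{}{'}\sum}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[Overpartitions and class numbers]{Overpartitions, class numbers, and the addition formula for the hyperbolic tangent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
We give a short elementary proof of the theorem of Bringmann and
Lovejoy expressing two overpartition rank differences in terms of
Hurwitz class numbers. The addition formula for $\tanh$ and a
first-order recurrence turn both rank differences into signed counts
of the solutions of $ab+bc+ca=N$, and the theorem follows on sorting
the solutions by parity. No modular or Maass forms are used, and
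Gauss's three-squares formula is a by-product.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
The purpose of this paper is to give an elementary proof of two
identities of Bringmann and Lovejoy \cite{Br-Lo2} linking
overpartitions to the series
\begin{equation*}
\mathcal{H}(q):=-\frac1{12}+\sum_{N\geq1}H(N)q^N
\qquad\text{and}\qquad
\Theta(q):=\sum_{k\in\Z}q^{k^2}.
\end{equation*}
Here the \emph{Hurwitz class number} $H(N)$ counts the
$\mathrm{SL}_2(\Z)$-classes of positive definite integral binary
quadratic forms of discriminant $-N$, the classes of multiples of
$x^2+y^2$ and $x^2+xy+y^2$ having weights $\frac12$ and $\frac13$. We
write $r(N)$ for the coefficient of $q^N$ in $\Theta^3(q)$.

An \emph{overpartition} $\lambda$ is obtained from a partition by
choosing, for each part size, whether or not to overline its first
occurrence. If $\ell$ is the largest part, then the \emph{rank} of
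$\lambda$ is $\ell$ minus the number of parts. Its \emph{$M2$-rank}
\cite{Lo2} is $\lceil \ell/2\rceil$ minus the number of parts which
are even or overlined, with a further $1$ subtracted when the largest
part is odd and not overlined. Let $\overline{\alpha}(N)$ (resp.\
$\overline{\alpha}_2(N)$) be the number of overpartitions of $N$ with
even rank (resp.\ $M2$-rank) minus the number with odd rank (resp.\
$M2$-rank), and put
\begin{align*}
\overline{f}(q)&:=\sum_{N\geq0}\overline{\alpha}(N)q^N
=1+2q-4q^2+8q^3-10q^4+\cdots,\\
\overline{f}_2(q)&:=\sum_{N\geq0}\overline{\alpha}_2(N)q^N
=1+2q+4q^2-2q^4+\cdots.
\end{align*}

\begin{theorem}[Bringmann and Lovejoy]\label{main}
The following identities hold.
\begin{itemize}
\item[$(i)$]
\begin{equation*}
\overline{f}(-q)=-16\mathcal{H}(q)-\frac13\Theta^3(q),
\end{equation*}
\item[$(ii)$]
\begin{equation*}
\overline{f}_2(q)=-8\mathcal{H}(q)+\frac13\Theta^3(q).
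\end{equation*}
\end{itemize}
\end{theorem}

The proof in \cite{Br-Lo2}, which is the only one we know of, completes
three series to weak Maass forms of weight $\frac32$. It uses Zagier's
theorem \cite{Za} for $\mathcal{H}$, the transformation laws of
\cite{Br-Lo1} for $\overline{f}$, and a similar computation for
$\overline{f}_2$. After the non-holomorphic parts are cancelled, a
growth estimate reduces the theorem to a finite check in a space of
modular forms on $\Gamma_0(16)$. Williams \cite{Wi} later placed
$\overline{f}_2$ in the theory of vector-valued mock Eisenstein series,
taking the results of \cite{Br-Lo2} as input.

We proceed instead by counting. For $N\geq1$, let $\sum^*$ denote a sum
over the ordered triples of non-negative integers $(a,b,c)$ with
\begin{equation}\label{abc}
ab+bc+ca=N,
\end{equation}
in which a triple containing a zero has weight $\frac12$.

\begin{theorem}\label{triples}
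For $N\geq1$ we have
\begin{align}
\overline{\alpha}(N)&=-4\sums(-1)^{a},\label{T1}\\
\overline{\alpha}_2(N)&=-4\sums(-1)^{a+b},\label{T2}\\
(-1)^Nr(N)&=-4\sums(-1)^{a+b+c}.\label{T3}
\end{align}
\end{theorem}

For example, the solutions for $N=4$ are the permutations of $(0,1,4)$
and $(0,2,2)$. The three sums are $\frac52$, $\frac12$, and $-\frac32$,
so that $\overline{\alpha}(4)=-10$, $\overline{\alpha}_2(4)=-2$, and
$r(4)=6$.

Theorem \ref{main} follows from Theorem \ref{triples} because the
solutions of \eqref{abc} with $a\equiv b\equiv c\pmod 2$ correspond to
reduced forms of discriminant $-N$. The same count gives the following
formulas, which are uniform versions of the exact formulas in
\cite{Br-Lo2} and of Gauss's theorem on three squares.

\begin{corollary}\label{cor}
For $N\geq1$ we have
\begin{align*}
(-1)^N\overline{\alpha}(N)&=-4H(4N)-8H(N),\\
\overline{\alpha}_2(N)&=4H(4N)-16H(N),\\
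r(N)&=12H(4N)-24H(N).
\end{align*}
\end{corollary}

\noindent{\it Three remarks.}

\noindent 1) We quote three results: Lovejoy's generating functions
\eqref{lovejoy} for the two ranks, which are also the starting point of
the modular proof, the product formula \eqref{gauss} for $\Theta(-q)$,
and the fact that each class of forms contains exactly one reduced
form. We assume no class number relation, no generating function for
class numbers, and no theorem on sums of squares.

\noindent 2) The closest earlier work concerns \eqref{T3}, which is
known. It is equivalent to an identity of Andrews \cite[(5.16)]{An2},
and it appears in work of Krammer \cite{Kr} and Crandall \cite{Cr}.
Mortenson \cite{Mort} obtained it as a limit of a three-variable
identity for Appell--Lerch sums and deduced Gauss's theorem from it. The
correspondence between \eqref{abc} and reduced forms, which we use in
Lemma \ref{count}, is found in Mordell \cite{Mo}; see also
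\cite{Mort,OS}. Our contribution is the pair of companions \eqref{T1}
and \eqref{T2}, which we have not seen stated, together with one short
argument proving all three formulas.

\noindent 3) The tools in that argument also have precedents.
Ramanujan \cite{Ra} used trigonometric identities to multiply Lambert
series. Passing from four squares to three is the approach of Kronecker
and Weil (see \cite{We}). Double series of the shape met below occur in
Humbert's work on class numbers \cite{Hu}. The method of
Lemma \ref{average}, oddness combined with a first-order recurrence, is
applied to a similar sum by Chen and Chen \cite[Section 3.1]{Ch-Ch}.

\section{The addition formula and the proof of Theorem \ref{triples}}
All of our power series converge for $|q|<1$, so we may fix a real $q$
with $0<q<1$. For $n\in\Z$ let
\begin{equation*}
t_n:=\frac{1-q^n}{1+q^n}=\tanh\Big(\frac n2\log\frac1q\Big).
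\end{equation*}
Then $t_{-n}=-t_n$ and $1-t_n^2=4q^n/(1+q^n)^2$, and the addition
formula reads
\begin{equation}\label{add}
t_{n+k}-t_n=t_k(1-t_nt_{n+k}).
\end{equation}
Gauss's product formula \cite[(2.2.12)]{An1} is
\begin{equation}\label{gauss}
\theta:=\Theta(-q)=\prod_{n\geq1}t_n>0.
\end{equation}
For a sequence $(g_k)_{k\in\Z}$ of at most exponential growth, define
the average
\begin{equation*}
\langle g_k\rangle:=\frac1\theta\sum_{k\in\Z}(-1)^kq^{k^2}g_k .
\end{equation*}
The averaging variable is always $k$, and $\langle1\rangle=1$.

Lovejoy \cite{Lo1,Lo2} showed that the number of overpartitions of $N$
with rank $m$ (for $d=1$) or $M2$-rank $m$ (for $d=2$) is the
coefficient of $x^mq^N$ in
\begin{equation}\label{lovejoy}
\prod_{n\geq1}\frac{1+q^n}{1-q^n}\cdot
\Bigg(1+2\sum_{k\geq1}
\frac{(1-x)(1-x^{-1})(-1)^kq^{k^2+dk}}{(1-xq^{dk})(1-x^{-1}q^{dk})}\Bigg).
\end{equation}
At $x=-1$ this says that
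\begin{equation}\label{start}
\overline{f}(q)=1-\langle t_k^2\rangle,\qquad
\overline{f}_2(q)=1-\langle t_{2k}^2\rangle.
\end{equation}
The plan is to expand $t_k^2$ linearly in the translates $t_{n+k}$,
whose averages turn out to be polynomials in $q$. Doing the same for a
sequence supported at $k=0$ will produce $\theta^3$.

\begin{lemma}\label{expand}
For $k\in\Z$ we have
\begin{align}
\sum_{n\neq0}(-1)^n\Big(\frac{t_{n+k}}{t_n}-1\Big)&=t_k^2,\label{E1}\\
\sum_{n\in\Z}(-1)^n(1-t_nt_{n+k})&=
\begin{cases}\theta^4&\text{if }k=0,\\ 0&\text{if }k\neq0.\end{cases}
\label{E2}
\end{align}
\end{lemma}

\begin{proof}
Since $0<1-t_m<2q^m$ for all $m\in\Z$, the terms of these series are
$O(q^{|n|-|k|})$, with a constant depending only on $q$. The same is
true of
\begin{equation*}
S_k:=\sum_{n\in\Z}(-1)^n(t_{n+k}-t_n).
\end{equation*}
The substitution $n\mapsto-1-n$ gives $S_1=-S_1$, and shifting $n$ gives
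$S_{k+1}-S_k=(-1)^kS_1$. Hence $S_k=0$ for every $k$. By \eqref{add},
this proves \eqref{E2} for $k\neq0$. Again by \eqref{add},
\begin{equation*}
\frac{t_{n+k}}{t_n}-1=t_k\Big(\frac1{t_n}-t_n\Big)-t_k(t_{n+k}-t_n).
\end{equation*}
Multiply by $(-1)^n$ and sum over $n\neq0$. The first term on the right
is odd in $n$ and contributes $0$, and the second contributes
$-t_k(S_k-t_k)=t_k^2$. This proves \eqref{E1}.

The case $k=0$ of \eqref{E2} is Jacobi's four-square formula. For
completeness we prove it, by way of a finite form due to Andrews, Ekhad,
and Zeilberger \cite{AEZ}. With $P_L:=t_1\cdots t_L$ and $P_0:=1$, we
have the partial fraction expansion
\begin{equation*}
\prod_{n=-L}^{L}\frac{1-xq^n}{1+xq^n}
=\sum_{n=-L}^{L}\frac{(-1)^{L+n}}{P_{L+n}P_{L-n}}\cdot
\frac{1-xq^n}{1+xq^n}.
\end{equation*}
Indeed, the residues at the simple poles $x=-q^{-n}$ agree, so the two
sides differ by a constant. The constant is $0$ because each side takes
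opposite values at $0$ and $\infty$. Differentiating at $x=1$ gives
\begin{equation*}
P_L^2=\sum_{n=-L}^{L}\frac{(-1)^n(1-t_n^2)}{P_{L+n}P_{L-n}}.
\end{equation*}
As $L\to\infty$ the numbers $P_L$ decrease to $\theta>0$, and dominated
convergence gives $\theta^4=\sum_{n\in\Z}(-1)^n(1-t_n^2)$.
\end{proof}

Now put $A_n:=\langle t_{n+k}\rangle$ and
$B_n:=\langle t_{2n+2k}\rangle$. The substitution $k\mapsto-k$ shows
that both are odd in $n$. In particular $A_0=B_0=0$.

\begin{lemma}\label{average}
For $n\geq1$ we have
\begin{equation*}
A_n=2\sump_{0\leq c\leq n}(-1)^{n-c}q^{n^2-c^2},\qquad
B_n=2\sump_{0\leq c\leq n}q^{n^2-c^2},
\end{equation*}
where the prime means that the terms $c=0$ and $c=n$ are halved.
\end{lemma}

\begin{proof}
Shifting $k$ gives $\langle g_{k+1}\rangle=-\langle q^{1-2k}g_k\rangle$,
and the substitution $k\mapsto1-k$ gives $\langle q^{-k}\rangle=0$.
Apply the first rule to the sequences
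\begin{align*}
t_{n+k}-1&=q^{2n+2k}(t_{n+k}+1)-2q^{n+k},\\
t_{2n+2k}-1&=-q^{2n+2k}(t_{2n+2k}+1).
\end{align*}
By the second rule the term $2q^{n+k}$ contributes nothing, and we get
\begin{equation*}
A_{n+1}-1=-q^{2n+1}(A_n+1),\qquad B_{n+1}-1=q^{2n+1}(B_n+1).
\end{equation*}
Thus $A_1=1-q$ and $B_1=1+q$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triples}]
We take the average $\langle\,\cdot\,\rangle$ of three identities:
\eqref{E1}, then \eqref{E1} with $q$ replaced by $q^2$ (which replaces
each $t_m$ by $t_{2m}$), and then \eqref{E2}. The bound
$O(q^{|n|-|k|})$ allows us to interchange the sums over $n$ and $k$.
Using \eqref{start} and pairing $n$ with $-n$, we find
\begin{align*}
\overline{f}(q)&=1-2\sum_{n\geq1}(-1)^n\big(t_n^{-1}A_n-1\big),\\
\overline{f}_2(q)&=1-2\sum_{n\geq1}(-1)^n\big(t_{2n}^{-1}B_n-1\big),\\
\Theta^3(-q)&=1-2\sum_{n\geq1}(-1)^n\big(t_nA_n-1\big).
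\end{align*}
Insert Lemma \ref{average} and the geometric series
\begin{equation*}
t_n^{-1}=\sum_{h\in\Z}q^{n|h|},\qquad
t_{2n}^{-1}=\sum_{h\in2\Z}q^{n|h|},\qquad
t_n=\sum_{h\in\Z}(-1)^hq^{n|h|}.
\end{equation*}
In each bracket the term with $(c,h)=(n,0)$ cancels the $-1$. So each of
the three series has the form
\begin{equation}\label{nch}
1-4\sum_{n\geq1}\ \sump_{0\leq c\leq n}\
\sum_{\substack{h\in\Z\\ (c,h)\neq(n,0)}}\epsilon\,q^{n^2-c^2+n|h|},
\end{equation}
where $\epsilon$ is, respectively,
\begin{equation*}
(-1)^c,\qquad \tfrac12\big((-1)^n+(-1)^{n+h}\big),\qquad (-1)^{c+h}.
\end{equation*}

Setting $n=c+\min(a,b)$ and $h=b-a$ gives a bijection from the triples
$(a,b,c)$ of non-negative integers to the integer triples $(n,c,h)$ with
$0\leq c\leq n$. Under it $\{a+c,b+c\}=\{n,n+|h|\}$, and so
\begin{equation*}
ab+bc+ca=(a+c)(b+c)-c^2=n^2-c^2+n|h|.
\end{equation*}
The triples occurring in \eqref{nch} are exactly those for which this
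number is positive, and the halved terms are those with $abc=0$. The
three values of $\epsilon$ become
\begin{equation*}
(-1)^c,\qquad \tfrac12\big((-1)^{a+c}+(-1)^{b+c}\big),\qquad
(-1)^{a+b+c}.
\end{equation*}
Since $\sum^*$ is symmetric in $a$, $b$, and $c$, comparing coefficients
of $q^N$ gives \eqref{T1}, \eqref{T2}, and \eqref{T3}.
\end{proof}

\section{Reduced forms and the proofs of Theorem \ref{main} and Corollary \ref{cor}}
Fix $N\geq1$, and count solutions of \eqref{abc} with the weights used
in $\sum^*$. Let $E$ be the number with $a\equiv b\equiv c\pmod2$, and
let $F$ be the number with $a\equiv b\not\equiv c\pmod 2$.

\begin{lemma}\label{count}
We have $E=3H(N)$.
\end{lemma}

\begin{proof}
Each class of positive definite forms contains exactly one form
$ux^2+vxy+wy^2$ such that $|v|\leq u\leq w$, with $v\geq0$ if $|v|=u$ or
$u=w$ \cite[Section 5.3]{Co}. Grouping $v$ with $-v$, we see that $H(N)$
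is a weighted count of the integer triples $0\leq v\leq u\leq w$ with
$4uw-v^2=N$. The map
\begin{equation*}
(a,b,c)=(v,\,2u-v,\,2w-v)
\end{equation*}
takes these bijectively to the solutions of \eqref{abc} with
$0\leq a\leq b\leq c$ and $a\equiv b\equiv c\pmod2$, and it matches the
equalities in the two chains. The table compares the contribution of a
triple to $H(N)$ with the contribution of all permutations of its image
to $E$. The case $0=v=u$ cannot occur, as $N>0$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
equalities in $0\leq v\leq u\leq w$ & $H(N)$ & $E$\\ \hline
none & $2$ & $6$\\
exactly one & $1$ & $3$\\
$0=v$ and $u=w$ & $1/2$ & $3/2$\\
$v=u=w$ & $1/3$ & $1$
\end{tabular}
\end{center}
The ratio is $3$ in every row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a solution not counted by $E$, exactly one entry differs in parity
from the other two. By symmetry, each of the three positions for this
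entry accounts for $F$ solutions. Moreover, $N=ab+bc+ca$ always has the
parity shared by the majority of $a,b,c$. Therefore
\begin{gather*}
\sums(-1)^{N+a}=E+F,\qquad \sums(-1)^{a+b}=E-F,\\
\sums(-1)^{N+a+b+c}=E-3F.
\end{gather*}
Theorem \ref{triples} and Lemma \ref{count} now give
\begin{equation}\label{final}
\begin{aligned}
(-1)^N\overline{\alpha}(N)&=-12H(N)-4F,\\
\overline{\alpha}_2(N)&=-12H(N)+4F,\\
r(N)&=-12H(N)+12F.
\end{aligned}
\end{equation}
The last line says that $4F=4H(N)+\frac13r(N)$, and so
\begin{equation*}
(-1)^N\overline{\alpha}(N)=-16H(N)-\tfrac13r(N),\qquad
\overline{\alpha}_2(N)=-8H(N)+\tfrac13r(N).
\end{equation*}
Thus the coefficients of $q^N$ in $(i)$ and $(ii)$ agree for $N\geq1$.
So do the constant terms, since
$1=\frac{16}{12}-\frac13=\frac8{12}+\frac13$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $a,b,c$ are all odd, then so is $ab+bc+ca$. Hence doubling is a
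weight-preserving bijection from all solutions for $N$ to the solutions
for $4N$ whose entries have equal parity. By Lemma \ref{count} we get
$E+3F=3H(4N)$, that is, $F=H(4N)-H(N)$. Substituting this in
\eqref{final} gives the three formulas.
\end{proof}

\end{document}
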